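\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[A nonlinear weak maximum principle]{A nonlinear form of the weak maximum principle under Ricci bounds and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lower bound on the Ricci tensor, or on the Bakry--\'Emery tensor, gives the weak maximum principle for the fully nonlinear operator $\Delta u+|\Hess u|$, and not just for the Laplacian. The principle therefore holds, with no sectional curvature bound, for every trace operator with $(m-1)|T|^2\le(\tr T)^2$, degenerate ones included. We give applications to proper hypersurfaces and to the $2$-Hessian equation. The constant $m-1$ is optimal for $m\ge5$, and Omori's Hessian principle fails on some metrics of positive Ricci curvature on $\R^m$ for every $m\ge3$.
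\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a $C^2$ function with $u^*=\sup u<+\infty$ on a complete Riemannian manifold $(M,g)$. Omori \cite{Om} proved that, if the sectional curvature is bounded below, there are points $x_k$ with
\begin{equation}\label{omori}
u(x_k)>u^*-\frac1k,\qquad \Hess u(x_k)<\frac1k\,g,\qquad |\nabla u(x_k)|<\frac1k .
\end{equation}
Yau \cite{Ya,CY} assumed only a lower Ricci bound and obtained \eqref{omori} with the Hessian replaced by the Laplacian. Without the gradient condition one speaks of the \emph{weak} maximum principle. For the Laplacian it is equivalent to stochastic completeness, by a theorem of Pigola, Rigoli and Setti \cite{PRS1}.

Many geometric problems lead instead to a trace operator $\tr(T\circ\Hess u)$ with $T\ge0$. Albanese, Al\'ias and Rigoli \cite{AAR} showed that the weak principle for such an operator follows from the existence of an exhaustion function of Khas'minski\u{\i} type. To produce that function they use the Hessian comparison theorem, and so they need a sectional curvature bound; see \cite[Proposition 4.1]{AAR} and the monograph \cite{AMR}. Later criteria use bounds on the intermediate Ricci curvatures \cite{MP}, or two-sided Ricci bounds together with a noncollapsing condition \cite{IRV,Hu}. Under a lower Ricci bound alone, comparison geometry controls only the trace of the Hessian of the distance function.

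In this paper we ask how much of Omori's conclusion survives under Yau's hypothesis. Throughout, $M$ is complete, connected and noncompact, of dimension $m\ge2$. We write $r$ for the distance from a point $o$, $B_t$ for the ball of radius $t$ about $o$, and $|\cdot|$ for the Hilbert--Schmidt norm. We allow a weight $f\in C^\infty(M)$ and set
\[
d\mu=e^{-f}d\mathrm{vol},\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad \Ric_f=\Ric+\Hess f .
\]
Let $G:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $1/G\notin L^1(+\infty)$. Our hypothesis is that, for some constant $C$ and all $t>0$,
\begin{equation}\label{H}\tag{H}
\Ric_f\ge-G(r)^2g,\qquad \mu(B_t)\le C\exp\Big(C\int_0^tG\Big).
\end{equation}

\begin{thmA}
If \eqref{H} holds, there is $\gamma\in C^\infty(M)$ such that $\gamma(x)\to+\infty$ as $x\to\infty$ and
\[
\Delta_f\gamma+|\Hess\gamma|+G(r)|\nabla\gamma|\le1\qquad\text{on }M .
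\]
\end{thmA}

\begin{thmB}
If \eqref{H} holds, then for every $u\in C^2(M)$ with $u^*<+\infty$ there are points $x_k$ at which
\[
u>u^*-\frac1k\qquad\text{and}\qquad \Delta_fu+|\Hess u|+G(r)|\nabla u|<\frac1k .
\]
\end{thmB}

\begin{rmk}\label{rmk1}
For $f=0$ the volume bound in \eqref{H} follows from the curvature bound, since $\Delta r\le CG(r)$ for $r\ge1$. If $\Ric_f$ is bounded below by a constant and $f$ is arbitrary, then $\mu(B_t)\le Ce^{Ct^2}$ by \cite[Theorem 4.1]{WW}. Hence \eqref{H} holds with $G(t)=C(1+t)$.
\end{rmk}

For $f=0$, Theorem B says that $-\Hess u(x_k)$ approaches the G\r{a}rding cone
\[
\Gamma_2=\{S:\tr S>|S|\}=\{\sigma_1(S)>0,\ \sigma_2(S)>0\}.
\]
Yau's theorem gives only the half-space $\sigma_1>0$. When $m=2$, $\Gamma_2$ is the positive cone, and we recover the Hessian inequality in \eqref{omori}.

For linear operators, Theorem B gives the weak principle whenever $\tr T>0$ and
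\begin{equation}\label{cordes}
(m-1)|T|^2\le(\tr T)^2 .
\end{equation}
With strict inequality this is the condition of Cordes \cite{Co}. The equality case matters in geometry. It contains the projections onto hyperplanes, and the first Newton tensor of a hypersurface with $H_2=0$, neither of which need be definite.

As one consequence, proper hypersurfaces of bounded mean curvature in a manifold with Ricci curvature bounded below are stochastically complete. This was known under sectional or intermediate Ricci bounds \cite{PRS2,MP}. In a related direction, Deng \cite{De} has recently obtained an $L^2$ Michael--Simon inequality under nonnegative Ricci curvature.

Our last result shows that a restriction like \eqref{cordes} is necessary.

\begin{thmC}\
\begin{itemize}
\item[(i)] For every $m\ge3$ there are a complete metric on $\R^m$ with $\Ric>0$, a bounded smooth function $u$ and $\eta>0$ such that the largest eigenvalue of $\Hess u$ is at least $1$ on $\{u>u^*-\eta\}$.
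\item[(ii)] Let $m\ge5$ and $\kappa>1/(m-1)$. There are a complete $m$-manifold with Ricci curvature bounded below, a smooth uniformly positive definite $T$ with $\tr T=1$ and $|T|^2<\kappa$, a bounded smooth $u$ and $\eta>0$ such that $\tr(T\circ\Hess u)\ge1$ on $\{u>u^*-\eta\}$.
\end{itemize}
\end{thmC}

Two questions are left open. Theorem B is a weak principle: we do not prove that $|\nabla u(x_k)|\to0$ can be arranged along the same sequence. We also do not decide whether the constant in \eqref{cordes} is optimal for $m=3,4$.

The function $\gamma$ is not built from the distance function. We solve a regularized version of the degenerate $2$-Hessian equation \cite{CNS}. By the divergence structure of $\sigma_2$, which goes back to Reilly \cite{Re}, the solution is a supersolution of a divergence form operator, and curvature enters only through $\Ric_f$. The coefficients of this operator are unbounded, but they are dominated by the Laplacian of the solution. A second integration by parts then closes a weighted estimate in the spirit of Grigor'yan's volume test \cite{Gr}. No doubling or Sobolev inequality is used, which is why arbitrary weights are allowed.

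\section{Proof of Theorem A and related results}

We first normalize $G$. The function $t\mapsto\inf_s(1/G(s)+|t-s|)$ is nonincreasing and $1$-Lipschitz, and it lies between $1/G(t+1)$ and $1/G(t)$. Replacing $G$ by its reciprocal, we may assume
\begin{equation}\label{G}
0\le G'\le G^2\quad\text{a.e.}
\end{equation}
Smoothing the Lipschitz function $1/(2G(r))$ as in \cite{GW}, we obtain $b\in C^\infty(M)$ with
\[
G(r)\le b\le3G(r),\qquad|\nabla b|\le b^2 .
\]
Set
\[
\Q(u)=\Delta_fu+|\Hess u|+b|\nabla u| .
\]
This operator is subadditive and positively homogeneous. Since $|P|\le\tr P$ for $P\ge0$, subtracting a positive semi-definite tensor from the Hessian does not increase it. Hence, for smooth concave $\Psi$ with $0\le\Psi'\le1$,
\begin{equation}\label{min}
\Q\big(u_2+\Psi(u_1-u_2)\big)\le\Psi'\Q(u_1)+(1-\Psi')\Q(u_2).
\end{equation}

Fix $\tau\ge2$ and a smooth concave nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\tau]$, $\chi(\tau+1)=0$, and $\chi$ affine on $[\tau+1,\infty)$. For a function $w$ we abbreviate
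\[
S=\Hess w,\quad h=\Delta_fw,\quad v=|\nabla w|^2,\quad\omega=\sqrt{1+|S|^2},\quad\beta=\sqrt{1+b^2v}.
\]
For $\theta\in[\frac12,1)$ and a smooth relatively compact domain $D$, we consider
\begin{equation}\label{E}
h-\theta(\omega-1)-(\beta-1)+\chi(w)=0\ \text{ in }D,\qquad w=0\ \text{ on }\partial D .
\end{equation}
Let $\bar w$ solve $\Delta_f\bar w=-1$ in $D$ with $\bar w=0$ on $\partial D$.

\begin{lem}\label{exist}
Problem \eqref{E} has a solution $w=w_{D,\theta}\in C^\infty(D)\cap C^0(\overline D)$, and $0\le w\le\min\{\tau+1,\bar w\}$.
\end{lem}

\begin{proof}
The linearized coefficients $a=g-\theta S/\omega$ satisfy $(1-\theta)g\le a\le2g$. In local coordinates the operator is smooth, uniformly elliptic, concave in $(w,Dw,D^2w)$, nonincreasing in $w$, and has bounded derivatives in these variables. For such operators the Evans--Krylov theory gives interior $C^{2,\alpha}$ estimates, and classical solvability of the Dirichlet problem in balls for continuous data \cite[Sections 17.4--17.5]{GT}.

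The difference of two solutions solves a linear equation for which the strong maximum principle holds. So Perron's method applies on $D$. The function $0$ is a subsolution, and $\bar w$ and $\tau+1$ are supersolutions. Smoothness follows from the Schauder estimates.
\end{proof}

Since $0\le\chi(w)\le1$, equation \eqref{E} gives
\begin{equation}\label{basic}
h\ge-1,\qquad\omega\le2h+4,\qquad\Q(-w)\le3+(1-\theta)\omega .
\end{equation}
Testing the first inequality with $\zeta^2w$, for Lipschitz $\zeta$ compactly supported in $D$, yields
\begin{equation}\label{cacc}
\int\zeta^2v\,d\mu\le C(\tau)\int(\zeta^2+|\nabla\zeta|^2)\,d\mu .
\end{equation}

\begin{lem}\label{grad}
Let $K\subset U\Subset M$, with $K$ compact and $U$ open. There is $C=C(K,U,\tau)$ such that, for all $\theta$ and all $D\supset\overline U$,
\[
\sup_K|\nabla w|+\int_K\omega\,d\mu\le C .
\]
\end{lem}

\begin{proof}
Let $\mathcal L=a^{ij}\nabla_{ij}-\langle Y,\nabla\,\cdot\,\rangle$, where $Y=\nabla f+b^2\nabla w/\beta$. On $U$, both $a$ and $Y$ are bounded independently of $\theta$ and $w$. Differentiating \eqref{E}, commuting derivatives and using $\chi'\le0$, we get $\mathcal Lv\ge-Cv$. Moreover
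\[
\mathcal Lw=h-\theta\omega-\beta+\frac\theta\omega+\frac1\beta\ge-3 .
\]
Take a smooth cut-off $\zeta$ supported in $U$ and equal to $1$ on $K$. Let $p(w)=-\frac13\log(\tau+2-w)$, so that $p''=3p'^2$ and $\frac1{3(\tau+2)}\le p'\le\frac13$. At a positive maximum of $\zeta^2ve^{p(w)}$ we have
\[
\frac{\nabla v}v=-2\frac{\nabla\zeta}\zeta-p'\nabla w .
\]
Pair this with $\nabla w$. Either $\zeta|\nabla w|\le C$, or $S(\nabla w,\nabla w)\le0$ and hence $a(\nabla w,\nabla w)\ge v$. In the second case,
\[
0\ge\mathcal L\log(\zeta^2ve^{p})\ge(p''-2p'^2)\,a(\nabla w,\nabla w)-\frac C{\zeta^2}\ge p'^2v-\frac C{\zeta^2}.
\]
In both cases $\zeta^2v\le C$ at that point, which gives the gradient bound. The integral bound follows by integrating $\omega\le2h+4$ against a cut-off.
\end{proof}

The constant in Lemma \ref{grad} depends on the full curvature tensor on $U$. We use it only for compactness and to discard errors as $\theta\to1$. The quantitative information comes from the next lemma. Define
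\[
A=(\theta\omega+1+\theta)g-S,\qquad B=A+(1-\theta)\omega g .
\]
By \eqref{basic},
\begin{equation}\label{B}
g\le B\le(2\omega+2)g\le(4h+10)g .
\end{equation}
We write $\dv_f=e^f\dv(e^{-f}\,\cdot\,)$.

\begin{lem}\label{key}
On $\{w<\tau\}$ we have
\[
\dv_f(A\nabla w)\le-1+54\,G(r)^2B(\nabla w,\nabla w).
\]
\end{lem}

\begin{proof}
On this set \eqref{E} reads $h+c=\theta\omega$, where $c=2+\theta-\beta$. Thus
\[
A=(h+3+2\theta-\beta)g-S .
\]
Squaring the equation gives $h^2-|S|^2\le1-c^2-2ch$. Also
\[
c^2\ge(1+\theta)^2-2(1+\theta)(\beta-1)\ge2-2b^2v .
\]
Bochner's formula, in the form
\[
\dv_f(h\nabla w-S\nabla w)=h^2-|S|^2-\Ric_f(\nabla w,\nabla w),
\]
therefore gives
\[
\dv_f(h\nabla w-S\nabla w)\le-1+3b^2v-2ch .
\]
Next, since $b|\nabla w|\le\beta$ and $|\nabla b|\le b^2$,
\[
\dv_f(\beta\nabla w)\ge\beta h+\frac{b^2}\beta S(\nabla w,\nabla w)-b^2v .
\]
Combining the last two inequalities,
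\[
\dv_f(A\nabla w)\le-1+4b^2v+(\beta-1)h-\frac{b^2}\beta S(\nabla w,\nabla w).
\]
We have $0\le\beta-1\le b^2v/\beta$ and $h+1\ge0$. So the last two terms add up to at most
\[
\frac{b^2}\beta\big((h+1)g-S\big)(\nabla w,\nabla w)\le\frac{b^2}\beta(B+\beta g)(\nabla w,\nabla w).
\]
Using $\beta\ge1$, $g\le B$ and $b\le3G(r)$, the claim follows.
\end{proof}

\begin{pro}\label{main}
For every compact $K$ there are $D\supset K$ and $\theta_0<1$ such that $w_{D,\theta}\ge\tau-1$ on $K$ for all $\theta\in[\theta_0,1)$.
\end{pro}

\begin{proof}
Suppose not. Then there are an exhaustion $D_j$ of $M$ and $\theta_j\to1$ such that $w_j=w_{D_j,\theta_j}$ satisfies $\min_Kw_j<\tau-1$. By Lemma \ref{grad}, a subsequence converges locally uniformly to some $w_\infty$. With $t_0=\tau-\frac12$, the open set $\{w_\infty<t_0\}$ is nonempty.

Below, integrals are taken with respect to $\mu$, and $G$ stands for $G(r)$ unless an argument is shown. Set
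\[
\xi(t)=N\int_0^tG(\sigma)\,d\sigma,\qquad E=e^{-\xi(r)} .
\]
By \eqref{G}, $G(t)\le G(0)e^{\xi(t)/N}$. By \eqref{H} we can then fix $N\ge1$ so large that
\begin{equation}\label{fin}
\int_MEG^4<+\infty .
\end{equation}

Let $0<\ep\le1/(300N)$. Define $\rho(t)$ for $t\in[0,t_0]$ by
\[
\ep\int_0^{\rho(t)}\frac{d\sigma}{G(\sigma)}=t_0-t,
\]
and put $\rho(t)=0$ for $t\ge t_0$. This is possible because $1/G\notin L^1(+\infty)$. Take $j$ so large that $B_{\rho(0)+1}\Subset D_j$, write $w=w_j$, and set
\[
s=\xi(\rho(w))-\xi(r),\qquad q=\frac N\ep\,G(\rho(w))^2,\qquad\Omega=\{s>0\}.
\]
Then $\Omega=\{r<\rho(w)\}\subset B_{\rho(0)}\cap\{w<t_0\}$, and on $\Omega$
\begin{equation}\label{ds}
\nabla s=-q\nabla w-NG\nabla r,\qquad G^2\le\frac\ep Nq .
\end{equation}
Put $\phi=e^s-1-s$ and $\psi=e^s-1$ on $\Omega$, and $\phi=\psi=0$ elsewhere. These functions are Lipschitz and compactly supported in $\{w<\tau\}$, and $0\le\phi\le\psi$.

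\emph{First integration by parts.} Multiply the inequality of Lemma \ref{key} by $E\phi$ and integrate, using
\[
\nabla(E\phi)=-E\psi q\nabla w-NGE(\phi+\psi)\nabla r .
\]
By Lemma \ref{grad}, replacing $A$ with $B$ costs an error $o(1)$ as $j\to\infty$ with $\ep$ fixed. We obtain
\begin{multline*}
\int E\phi+\int E\psi q\,B(\nabla w,\nabla w)\\
\le54\int E\psi G^2B(\nabla w,\nabla w)+2N\int E\psi G|B(\nabla w,\nabla r)|+o(1).
\end{multline*}
By \eqref{ds}, $54G^2\le q/4$. The Cauchy--Schwarz inequality for $B$, with \eqref{B} and \eqref{ds}, gives
\[
2NG|B(\nabla w,\nabla r)|\le\frac q4B(\nabla w,\nabla w)+4N\ep(4h+10).
\]
Since $B\ge g$, it follows that
\begin{equation}\label{first}
\int E\phi+\frac12\int E\psi qv\le4N\ep\int E\psi(4h+10)+o(1).
\end{equation}

\emph{Second integration by parts.} By \eqref{ds}, $NG|\nabla w|\le\frac12(qv+1)$ on $\Omega$. Hence
\[
\int E\psi h=\int_\Omega Ee^sqv+\int_\Omega NGE(\psi+e^s)\langle\nabla w,\nabla r\rangle\le\int_\Omega Ee^s(2qv+1).
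\]
Inserting this in \eqref{first},
\begin{equation}\label{second}
\int E\phi+\frac12\int E\psi qv\le56N\ep\int_\Omega Ee^s(qv+1)+o(1).
\end{equation}

Where $s\ge2$ we have $e^s\le2\phi\le2\psi$. So this part of the right-hand side is at most $\frac12\int E\psi qv+\frac12\int E\phi$. Where $0<s<2$, \eqref{G} gives
\[
\log\frac{G(\rho(w))}{G(r)}\le\frac sN\le2,
\]
and so $\ep q\le Ne^4G^2$. Thus \eqref{second} implies
\[
\int E\phi\le C(N)\int_{B_{\rho(0)}}EG^2(v+1)+o(1).
\]
Now apply \eqref{cacc} to $\zeta=E^{1/2}G\,\zeta_0$, where $\zeta_0$ is a $1$-Lipschitz cut-off equal to $1$ on $B_{\rho(0)}$ and vanishing off $B_{\rho(0)+1}$. We have $\zeta^2+|\nabla\zeta|^2\le C(N)EG^4$. By \eqref{fin}, the last integral is bounded independently of $j$ and $\ep$.

Letting $j\to\infty$, we see that $\int E\phi$, computed with $w_\infty$ in place of $w$, is bounded independently of $\ep$. But as $\ep\to0$ we have $\rho(t)\to\infty$ for each $t<t_0$. So $\phi\to\infty$ on the nonempty open set $\{w_\infty<t_0\}$, which contradicts Fatou's lemma.
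\end{proof}

It remains to remove the term $(1-\theta)\omega$ in \eqref{basic}, which is small only in $L^1$.

\begin{lem}\label{smooth}
For every compact $K$ and every $\delta>0$ there is a smooth $u\ge0$ on $M$ such that $u\le\delta$ on $K$, $u\ge1$ outside a compact set, and $\Q(u)\le\delta$ on $M$.
\end{lem}

\begin{proof}
Take $\tau\ge\max\{3,4/\delta\}$, and let $D$ and $w=w_{D,\theta}$ be as in Proposition \ref{main}. Let $K'=\{\bar w\ge\frac12\}$. Choose $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ on a neighborhood $U$ of $K'$. Embed $\overline D$ isometrically in a closed manifold, and extend $f$ and $b>0$ smoothly. On this manifold let $z(t)=e^{t\Delta}(-\zeta w)$.

By Lemma \ref{grad} the initial data are Lipschitz, uniformly in $\theta$. Hence for $0<t\le1$, with $C$ independent of $\theta$,
\[
|z(t)-z(0)|\le C\sqrt t,\qquad|\nabla z|\le C,\qquad|\Hess z|\le C/\sqrt t .
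\]
Apply the heat operator to the tensors $\Delta_fz$, $b\nabla z$ and $\Hess z$. In each case the result is bounded by $C(|\nabla z|+|\Hess z|)$. By Kato's inequality, $(\partial_t-\Delta)\Q(z)\le C/\sqrt t$ in the sense of distributions. Therefore
\[
\Q(z(t))\le e^{t\Delta}\Q(z(0))+C\sqrt t .
\]
On $U$ we have $\Q(z(0))\le3+(1-\theta)\omega$, by \eqref{basic}. By Lemma \ref{grad}, $\Q(z(0))$ is bounded in $L^1$ on the closed manifold and $\omega$ is bounded in $L^1(U)$, uniformly in $\theta$.

The heat kernel between $K'$ and the complement of $U$ tends to $0$ uniformly as $t\to0$. So we may choose first $t$ small, and then $\theta$ close to $1$, such that $z=z(t)$ satisfies
\[
\Q(z)\le4\ \text{ on }K',\qquad|z+\zeta w|\le\tfrac14 .
\]
In particular $z>-1$ on $D\setminus K'$, $z\le-\tau+\frac54$ on $K$, and $z\ge-\tau-\frac54$ everywhere.

Let $\Psi$ be smooth, concave and nondecreasing, equal to the identity on $(-\infty,-2]$ and constant on $[-1,\infty)$. Then $u=(\Psi(z)+\tau+2)/\tau$ is constant on $D\setminus K'$, and we extend it by that constant to $M$. By \eqref{min} with $u_2=0$, it has all the stated properties.
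\end{proof}

\begin{proof}[Proof of Theorem A]
We patch these functions with a regularized minimum, a device of Richberg \cite{Ri}. For $i\ge1$ choose a smooth $\zeta_i\ge0$ that vanishes on $B_i$ and equals $3$ outside $B_{i+1}$. Put $C_i=\sup|\Q(\zeta_i)|$ and $\delta_i=2^{-i}/(1+C_i)$. Let $u_i$ be given by Lemma \ref{smooth} for $K=\overline B_{i+2}$ and $\delta=\delta_i$.

Let $\Psi_i$ be smooth and concave, with $\Psi_i(t)=t$ for $t\le-\delta_i/2$ and $\Psi_i(t)=0$ for $t\ge\delta_i/2$. Define
\[
\gamma_i=\begin{cases}\delta_i\zeta_i+\Psi_i(u_i+\delta_i-\delta_i\zeta_i)&\text{on }B_{i+2},\\ u_i+\delta_i&\text{outside }B_{i+1}.\end{cases}
\]
The two formulas agree on the overlap, because there $u_i+\delta_i-\delta_i\zeta_i\le-\delta_i$. The function $\gamma_i$ vanishes on $B_i$, is at least $-\delta_i$ everywhere, and is at least $1$ outside a compact set. By \eqref{min}, $\Q(\gamma_i)\le2^{-i}$.

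Hence $\gamma=\sum_i\gamma_i$ is a locally finite sum, it tends to $+\infty$ at infinity, and $\Q(\gamma)\le1$.
\end{proof}

\section{Proof of Theorem B and its linear consequences}

\begin{proof}[Proof of Theorem B]
For $\ep>0$, the function $u-\ep\gamma$ attains its maximum at some point $x_\ep$. Since $\gamma$ is bounded below, $u(x_\ep)\to u^*$ as $\ep\to0$. At $x_\ep$ we have $\nabla u=\ep\nabla\gamma$ and $\Hess u=\ep\Hess\gamma-P$ with $P\ge0$. Since $|P|\le\tr P$, Theorem A gives
\[
\Delta_fu+|\Hess u|+G(r)|\nabla u|\le\ep\qquad\text{at }x_\ep .\qedhere
\]
\end{proof}

\begin{cor}\label{linear}
Assume $\Ric\ge-G(r)^2g$. Let $T$ be a symmetric tensor field with $\tr T>0$ that satisfies \eqref{cordes}. Let $Z$ be a vector field with $|Z|\le CG(r)\tr T$. Then the $q$-weak maximum principle of \cite{AAR} holds for
\[
Lu=\tr(T\circ\Hess u)+\langle Z,\nabla u\rangle,\qquad q=\frac1{\tr T}.
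\]
That is, every $u\in C^2(M)$ with $u^*<+\infty$ has a maximizing sequence along which $qLu<1/k$.
\end{cor}

\begin{proof}
The tensor $\widehat T=(m-1)T/\tr T$ satisfies
\[
|I-\widehat T|^2=2-m+(m-1)^2\frac{|T|^2}{(\tr T)^2}\le1 .
\]
So $\tr(\widehat T\circ\Hess u)\le\Delta u+|\Hess u|$. Apply Theorem B with $f=0$ and with a multiple of $G$.
\end{proof}

No regularity of $T$ or $Z$ is needed. If $\Phi$ is a symmetric tensor with $\sigma_1(\Phi)>0$ and $\sigma_2(\Phi)\ge0$, then $T=(\tr\Phi)I-\Phi$ satisfies \eqref{cordes}. So the corollary covers the operator introduced by Cheng and Yau \cite{CY2}, whether or not $\Phi$ is a Codazzi tensor.

\begin{cor}\label{soliton}
On every complete noncompact gradient Ricci soliton, the conclusions of Theorems A and B and of Corollary \ref{linear} hold for the unweighted Laplacian with $G(t)=1+t$. No further curvature assumption is needed.
\end{cor}

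\begin{proof}
Here $\Ric_f$ is a constant multiple of $g$, so Remark \ref{rmk1} applies. Moreover $|\nabla f|\le C(1+r)$ by \cite{Zh}. For $G(t)=C'(1+t)$ with $C'$ large, the term $G(r)|\nabla\gamma|$ in Theorem A absorbs $\langle\nabla f,\nabla\gamma\rangle$. The other two statements follow from Theorem A as above.
\end{proof}

\section{An application to hypersurfaces}

Let $\varphi:\Sigma^{m-1}\to M$ be an isometric immersion, with unnormalized mean curvature vector $\mathbf H$. Put $\mathbf H_f=\mathbf H+(\nabla f)^\perp$.

\begin{thm}\label{hyp}
Assume \eqref{H}. If $\varphi$ is proper and $|\mathbf H_f|\le CG(r\circ\varphi)$, then the weak maximum principle holds on $\Sigma$ for the drifted Laplacian $\Delta^\Sigma_f$.

In particular, a properly immersed hypersurface of bounded mean curvature is stochastically complete if the ambient space has Ricci curvature bounded below, or is a complete gradient Ricci soliton.
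\end{thm}

\begin{proof}
Take $\gamma$ from Theorem A, applied to a multiple of $G$. If $\nu$ is a local unit normal, then
\[
\Delta_f^\Sigma(\gamma\circ\varphi)=\Delta_f\gamma-\Hess\gamma(\nu,\nu)+\langle\mathbf H_f,\nabla\gamma\rangle\le1 .
\]
Since $\varphi$ is proper, $\gamma\circ\varphi$ is an exhaustion function on $\Sigma$. Given $u\in C^2(\Sigma)$ bounded above, the maximum points of $u-\ep\,\gamma\circ\varphi$ give the required sequence.

The last assertion follows from the unweighted case of this argument, Corollary \ref{soliton}, and the equivalence in \cite{PRS1}.
\end{proof}

\section{An application to the $2$-Hessian equation}

The next uniqueness theorem requires no bound on the derivatives of the solutions or on the coefficient. Call $u$ \emph{admissible} if $S_u=g+\Hess u$ lies in $\Gamma_2$ at every point.

\begin{thm}
Assume $\Ric\ge-G(r)^2g$, and let $a$ be a positive function on $M$. Let $u,v\in C^2(M)$ be bounded and admissible, with
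\[
\sigma_2(S_u)\ge ae^{2u},\qquad\sigma_2(S_v)\le ae^{2v}.
\]
Then $u\le v$. In particular, the equation $\sigma_2(S_u)=ae^{2u}$ has at most one bounded admissible solution.
\end{thm}

\begin{proof}
Fix $t\in(0,1)$ and apply Theorem B to $z=tu-v$. At $x_k$, the tensor $R=S_v-tS_u=(1-t)g-\Hess z$ satisfies
\[
\tr R-|R|\ge(1-t)(m-\sqrt m)-\frac1k .
\]
So $R\in\Gamma_2$ for large $k$.

The quadratic form $2\sigma_2(S)=(\tr S)^2-|S|^2$ is Lorentzian, and $\Gamma_2$ is its future cone. The reverse triangle inequality gives $\sigma_2(S_v)^{1/2}\ge t\,\sigma_2(S_u)^{1/2}$ at $x_k$. Hence $u(x_k)-v(x_k)\le-\log t$, and therefore
\[
\sup(tu-v)\le-\log t+(1-t)\sup|u| .
\]
Let $t\to1$.
\end{proof}

\section{A look at the limits of the principle}

We now prove Theorem C. In both parts we define $u$ on an open set $W$, with $\sup_Wu=0$, in such a way that $\{u\ge-2\eta\}$ is closed in $M$ for small $\eta$. We then compose $u$ with a smooth nondecreasing function that is the identity on $[-\eta,\infty)$ and constant on $(-\infty,-2\eta]$. This gives a bounded smooth function on $M$. Below, $c$ and $C$ denote positive constants.

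\begin{proof}[Proof of Theorem C(i)]
Write the points of $\R^m$ as $(x,z)\in\R^{m-1}\times\R$, and set
\[
t=|x|,\qquad\ell=e^{-z},\qquad\sigma=\sqrt{t^2+\ell^2},\qquad s=t^2/\sigma^2 .
\]
Let $g=e^{-2\Phi}g_0$, where $g_0$ is the Euclidean metric and $\Phi=\Phi_0+\phi$ with
\[
\Phi_0=\tfrac14\log(1+t^2+z^2),\qquad\phi=\delta\,\zeta\,z^{-4}\sigma^{3/5}.
\]
Here $\zeta=\zeta_1(t)\zeta_2(z)\ge0$ is a cut-off, supported in $\{t\le2,\ z\ge1\}$ and equal to $1$ on $\{t\le1,\ z\ge2\}$. Since $\phi$ is bounded, $g$ is complete.

\emph{Curvature.} With Euclidean derivatives,
\[
\Ric=(m-2)(D^2\Phi+d\Phi\otimes d\Phi)+\big(\Delta\Phi-(m-2)|D\Phi|^2\big)g_0 .
\]
For $\delta=0$ this gives a tensor $\Ric_0\ge(1+t^2+z^2)^{-2}g_0$.

Put $\ep=\delta z^{-4}$. Where $\zeta=1$, the block of $D^2\phi$ in the $x$ variables is
\[
\tfrac35\ep\sigma^{-7/5}\diag(1-\tfrac75s,1,\dots,1).
\]
The other entries of $D^2\phi$, and $D\phi$, are $O(\ep\sigma^{-2/5})$. Since
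\[
(m-1)(1-\tfrac75s)+m-2\ge\tfrac15,
\]
we obtain
\[
\Ric-\Ric_0\ge\ep\sigma^{-7/5}(c-C\sigma^{3/5})g_0 .
\]
This is nonnegative for $\sigma\le\sigma_0$, where $\sigma_0<e^{-2}$ does not depend on $\delta\le1$. At points of the support of $\zeta$ with $\sigma\ge\sigma_0$, the first two derivatives of $\phi$ are $O(\delta z^{-4})$. So $\Ric>0$ for small $\delta$, which we now fix.

\emph{The function.} On $W=\{t<1,\ z>2\}$ let
\[
u=-\frac1z-V,\qquad V=z^5(t^2-\ell^2)^2\sigma^{-13/5}.
\]
Then $\sup u=0$, and $u\ge-2\eta$ forces $z\ge1/(2\eta)$ and $V\le2\eta$. We work on $\{V\le1\}$, with $z$ large. There $u_z$, $u_{zz}$ and $\Phi_z$ are bounded, and
\[
V_t=z^5\,t(t^2-\ell^2)\sigma^{-23/5}\big(\tfrac75t^2+\tfrac{33}5\ell^2\big),\qquad
cz^{-4}t\sigma^{-7/5}\le\Phi_t\le Ct\sigma^{-7/5}.
\]
We use the formula
\[
\Hess u=D^2u+d\Phi\otimes du+du\otimes d\Phi-\langle D\Phi,Du\rangle g_0
\]
and distinguish three regions.

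If $t\le\ell/2$, let $e$ be a Euclidean unit vector in $\R^{m-1}$ orthogonal to $x$. Then
\[
\Hess u(e,e)=-\frac{V_t}t(1-t\Phi_t)+O(1)\ge cz^5\ell^{-3/5}.
\]

If $t\ge2\ell$, then
\[
\Hess u(\partial_z,\partial_z)=\Phi_tV_t+O(1)\ge cz .
\]

If $\ell/2\le t\le2\ell$, then $u_z\ge z^{-2}/2$, while $u_t$ and $u_{tz}$ are $O(z^5\ell^{2/5})$. Hence
\begin{gather*}
\Hess u(\partial_t,\partial_z)\ge cz^{-6}\ell^{-2/5},\\
|\Hess u(\partial_t,\partial_t)|\le Cz^5\ell^{-3/5},\qquad|\Hess u(\partial_z,\partial_z)|\le Cz^5 .
\end{gather*}
On the vector $\partial_z+\ell^{3/10}\partial_t$, the Hessian is therefore at least $cz^{-6}\ell^{-1/10}-Cz^5$.

All three lower bounds tend to $+\infty$ with $z$. Since $g\le g_0$, the claim follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
The construction uses the Kasner exponents $(\frac23,\frac23,-\frac13)$, whose sum and sum of squares both equal $1$. Set
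\[
X_0=\diag(0,\tfrac23,\tfrac23,-\tfrac13,0,\dots,0),\qquad T_0=\frac{I-X_0}{m-1}.
\]
Then $T_0>0$, $\tr T_0=1$, $|T_0|^2=1/(m-1)$ and $\tr(T_0X_0)=0$.

Call $T$ \emph{allowed} if $\tr T=1$, $|T|^2<\kappa$ and $T>\frac1{6m}I$. This is a convex condition. For small $\ep>0$, the matrix $T_1=T_0+\ep(I/m-X_0)$ is allowed and satisfies $\tr(T_1X_0)<0$.

\emph{The metric.} On $\R^3\times\R^2$ let $t$ be the radius in $\R^3$, and let $(y,z)$ be the coordinates of $\R^2$. Let $\varrho(t)$ be smooth and nondecreasing, equal to $t$ on $[0,1]$ and constant on $[2,\infty)$. Set
\[
\ell=1/\cosh z,\qquad\sigma=\sqrt{\varrho^2+\ell^2},\qquad s=\varrho^2/\sigma^2 .
\]
For $0<\alpha<\frac13$, $\lambda=\frac13-\alpha$ and $\delta>0$, consider
\begin{gather*}
g=dt^2+\psi^2g_{S^2}+a^2dy^2+h^2dz^2,\\
\psi=\varrho\,(\ell/\sigma)^{1/3},\qquad a=\sigma^{-\alpha},\qquad h=1+\delta(\ell/\sigma)^\lambda .
\end{gather*}
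This metric is smooth and complete. We take its product with $\R^{m-5}$.

For $t\ge1$, the logarithmic derivatives of $\psi,a,h$ up to second order are bounded, so $\Ric$ is bounded below there.

For $t\le1$, let $k_1=k_2$, $k_3$ and $k_4$ be the logarithmic $t$-derivatives of $\psi$, $a$ and $h$, and let $k=\sum k_i$. Then
\[
tk_1=1-\frac s3,\qquad tk_3=-\alpha s,\qquad tk_4=-\lambda s\,\frac{h-1}h .
\]
The first and second $z$-derivatives of $\log\psi$, $\log a$ and $\log h$ are bounded. Their mixed derivatives are $O(1/\sigma)$, and $\partial_z\log\psi=O(s)$.

Use the orthonormal frame $e_t,e_1,e_2,e_y,e_z$. The only off-diagonal entry of $\Ric$ is $\Ric(e_t,e_z)=O(1/\sigma)$. Up to bounded terms, the diagonal entries are those computed with $\ell$ held constant. They are $R_t=-\sum(k_i'+k_i^2)$ in the direction $e_t$, and $-k_i'-k_ik$ in the other directions, with the extra term $\psi^{-2}$ for $e_1$ and $e_2$. Explicitly,
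\begin{align*}
\sigma^2R_t&=(2+\alpha)(1-s)+\big(\tfrac49-\alpha-\alpha^2\big)s+O(\delta),\\
\sigma^2R_1=\sigma^2R_2&\ge\tfrac13+O(\delta),\\
\sigma^2R_y&=\alpha\big(3-(\tfrac83+\alpha)s\big)+O(\delta),\\
\sigma^2R_z&=3\lambda(1-s)(h-1)/h\ \ge0 .
\end{align*}
For $\delta$ small in terms of $\alpha$, the first three lines are bounded below by a positive constant. The term $R_t\ge c/\sigma^2$ then absorbs the off-diagonal entry. Hence $\Ric$ is bounded below.

\emph{The function.} Let $1<\nu<2$. Let $\zeta$ be smooth, with $\zeta(x)=x^2$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. On $W=\{t<1,\ z>z_0\}$ put
\[
u=-\frac1z-\sigma^\nu+K\ell^\nu\zeta(t/\ell).
\]
For $z_0$ large in terms of $K$ we have $u\le-\frac1{2z}-\sigma^\nu$. So $\sup u=0$, and on $\{u\ge-2\eta\}$ the coordinate $z$ is large and $\sigma$ is small. Moreover
\[
u_z=z^{-2}+O(\ell^\nu),\qquad u_{zz}=O(1),\qquad u_{tz}=O(\ell^{\nu-1}).
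\]
Up to bounded terms, the diagonal entries of $\Hess u$ are $u_{tt}$ and $k_iu_t$. Also
\[
\Hess u(e_t,e_z)=\frac{u_{tz}-k_4u_z}h .
\]

If $t\ge L\ell$, with $L\ge2$, the diagonal of $\Hess u$ is
\[
-\nu\sigma^{\nu-2}\diag\big(1-(2-\nu)s,\,tk_1,\,tk_2,\,tk_3,\,tk_4,\,0,\dots,0\big)+O(1).
\]
Fix $\alpha$ close to $\frac13$, $\nu$ close to $1$, $\delta$ small and $L$ large. The diagonal matrix above is then as close to $X_0$ as we wish. Hence $\tr(T_1\circ\Hess u)\ge c\sigma^{\nu-2}-C$.

If $t\le\ell$, then $\Delta u\ge(2K-C)\ell^{\nu-2}-O(1)$, with $C$ independent of $K$. We fix $K>C$ and take $T=I/m$.

If $\ell\le t\le L\ell$, the diagonal entries are $O(\ell^{\nu-2})$, while $\Hess u(e_t,e_z)\ge cz^{-2}\ell^{-1}$. The tensor $T=I/m+\ep(e_t\otimes e_z+e_z\otimes e_t)$ is allowed for small $\ep$, and
\[
\tr(T\circ\Hess u)\ge cz^{-2}\ell^{-1}-C\ell^{\nu-2}.
\]
Since $\nu>1$, this tends to $+\infty$ with $z$.

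So, for small $\eta$, at each point of $\{u\ge-\eta\}$ some allowed $T$ gives $\tr(T\circ\Hess u)>1$. This inequality is open and convex in $T$. A partition of unity, with $T=I/m$ used away from this set, gives the required smooth tensor field.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G. Albanese, L. J. Al\'ias and M. Rigoli, \emph{A general form of the weak maximum principle and some applications}, Rev. Mat. Iberoam. \textbf{29} (2013), 1437--1476.

\bibitem{AMR} L. J. Al\'ias, P. Mastrolia and M. Rigoli, \emph{Maximum principles and geometric applications}, Springer, 2016.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

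\bibitem{CY2} S. Y. Cheng and S. T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{Co} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. \textbf{131} (1956), 278--312.

\bibitem{De} Q. Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature}, arXiv:2612.02235.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

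\bibitem{Hu} S. Huang, \emph{A note on existence of exhaustion functions and its applications}, arXiv:1805.01840.

\bibitem{IRV} D. Impera, M. Rimoldi and G. Veronelli, \emph{Density problems for second order Sobolev spaces and cut-off functions on manifolds with unbounded geometry}, arXiv:1810.02578.

\bibitem{MP} L. Mari and L. F. Pessoa, \emph{Duality between Ahlfors--Liouville and Khas'minskii properties for non-linear equations}, Comm. Anal. Geom. \textbf{28} (2020), 395--497.

\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{PRS1} S. Pigola, M. Rigoli and A. G. Setti, \emph{A remark on the maximum principle and stochastic completeness}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1283--1288.

\bibitem{PRS2} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no. 822.

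\bibitem{Re} R. C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{Ya} S. T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem{Zh} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
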